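\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\POmega}{P\Omega}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Steiner systems and non-separating classical group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical group acting on the points of its polar space fails to be \emph{separating} precisely when the space has an ovoid. We find the corresponding obstruction for actions on subspaces of higher dimension. For all $n$, $k$ and $q$ with $2\le k\le n/2$, the group $\PSL(n,q)$ is non-separating on $k$-spaces if and only if a $q$-Steiner system $S_q(t,k,n)$ exists for some $t<k$. For $n>2k$ we determine all the witnesses, and we characterise the \emph{synchronising} property too. The same proof establishes the conjecture of Aljohani, Bamberg and Cameron on symmetric groups for all $n\ge 5k^2$. We also prove the Steiner system criterion for symplectic, unitary and orthogonal groups acting on totally singular $k$-spaces, when the dimension is large in terms of $k$ and the characteristic.
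\end{abstract}

\maketitle

\section{Introduction}

The \emph{synchronisation hierarchy} \cite{ACS} grades the permutation groups lying between the primitive and the $2$-homogeneous ones, and this paper concerns two of its layers. A transitive group $G$ on a set $\Omega$ is \emph{non-separating} if there are subsets $A$ and $B$, each with more than one element, such that $|A\cap B^g|=1$ for all $g\in G$. We call $(A,B)$ a \emph{witness}. If $\Omega$ can be partitioned into sets $B$ that all form witnesses with the same $A$, then $G$ is \emph{non-synchronising}. In the absence of such objects, $G$ is \emph{separating} or \emph{synchronising}, respectively.

For a classical group acting on the points of its polar space, Cameron and Kazanidis \cite{CK} reduced separation to the existence of ovoids. Bamberg, Giudici, Lansdown and Royle \cite{BGLR} survey these actions. They note how little is known about the actions on larger subspaces, and for several of these they prove the weaker property of being non-spreading. The difficulty with separation is that a witness divides the orbitals into two classes, and the number of divisions to be examined grows exponentially with the dimension of the subspaces.

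One source of witnesses is always in view. Let $1\le t<k$. A \emph{Steiner system} $S_q(t,k,n)$ is a set of $k$-spaces of $\F_q^n$ such that each $t$-space lies in exactly one of them. A \emph{$t$-pencil} is the set of all $k$-spaces containing a given $t$-space. A $t$-pencil and a Steiner system form a witness, and the same holds for subsets of a set and for totally singular subspaces of a polar space. Aljohani, Bamberg and Cameron \cite{ABC} conjectured that $S_n$ acting on $k$-sets has no other witnesses when $n$ is large in terms of $k$. Cherkashin and Shubin \cite{CS} recently proved this (see also \cite{Survey}) by means of the Deza--Erd\H{o}s--Frankl theorem \cite{DEF}, whose usual statement requires $n>2^kk^3$.

In Theorem \ref{thm:linear} we show that $\PSL(n,q)$ acting on $k$-spaces has no other witnesses \emph{for any $n>2k$ and any $q$}. This gives criteria for separation and synchronisation with no exceptional parameters in that range (Corollaries \ref{cor:sep} and \ref{cor:sync}). For example, $\PSL(7,q)$ is non-separating on $3$-spaces if and only if a $q$-analogue of the Fano plane exists. The argument also works for $S_n$, where it gives the quadratic threshold $n\ge5k^2$. Its main ingredient is Theorem \ref{thm:pencil}, which recognises unions of pencils from an eigenvalue condition and a single omitted distance.

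In Section \ref{sec:polar} we turn to the other classical groups, acting on totally singular $k$-spaces. Theorem \ref{thm:polar} shows that in large dimension every witness again involves a Steiner system, although its partner need not be a pencil. This result is weaker than the linear one: it is asymptotic, and its threshold depends on the characteristic. It says nothing new about points, and we do not settle the open problems on ovoids listed in \cite{BGLR}.

\section{Witnesses and a ``Pencil Lemma''}\label{sec:pencil}

Let $G$ be transitive on $\Omega$, with all its orbitals self-paired. Then $\R^\Omega$ is an orthogonal sum of pairwise non-isomorphic, absolutely irreducible submodules. Call a pair of subsets $(A,B)$ \emph{tight} if $|A\cap B^g|=1$ for all $g\in G$. A set \emph{meets} an orbital if that orbital contains a pair of distinct elements of the set. We write $\chi_A$ for the characteristic vector of $A$. The following is the equality case of Delsarte's clique--coclique bound \cite{Delsarte}.

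\begin{lemma}\label{lem:delsarte}
The pair $(A,B)$ is tight if and only if $|A||B|=|\Omega|$ and no orbital is met by both $A$ and $B$. In this case, on each nontrivial irreducible submodule of $\R^\Omega$, at least one of $\chi_A$ and $\chi_B$ has zero projection.
\end{lemma}

\begin{proof}
The mean of $|A\cap B^g|$ over $G$ is $|A||B|/|\Omega|$, and the condition on orbitals says that $|A\cap B^g|\le1$ for all $g$. By Schur orthogonality, the variance of $|A\cap B^g|$ is $\sum_U\|E_U\chi_A\|^2\|E_U\chi_B\|^2/\dim U$, where $U$ runs over the nontrivial irreducible submodules and $E_U$ is the projection onto $U$.
\end{proof}

In particular, groups with the same orbitals have the same witnesses.

\subsection{Background on Grassmann graphs}

We use algebraic dimensions throughout. Let $V=\F_q^n$. In this section and the next we allow $q=1$. In that case $V$ is an $n$-set, subspaces are subsets, dimension is size, sum is union, duality is complementation, and $\PGL(n,1)$ means $S_n$. Put $[a]=1+q+\dots+q^{a-1}$, and let $\gauss{a}{b}$ be the number of $b$-subspaces of an $a$-space.

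The graph $J_q(n,k)$ has the $k$-spaces as vertices, two being adjacent if they meet in dimension $k-1$. Write $D$ for its adjacency matrix and put $m=n-k$. We use the following standard facts (see \cite[Sections 9.1 and 9.3]{BCN} and \cite{Semilattices}).

The distance between $x$ and $y$ is $k-\dim(x\cap y)$, and the distance relations are the orbitals of $\PGL(n,q)$. If $x$ is at distance $i$ from $y$, then $[i]^2$ neighbours of $x$ are at distance $i-1$ from $y$, and $q[i]([k]+[m]-[i])$ are at distance at most $i$. For $k\le m$, the irreducible submodules $V_0,\dots,V_k$ are the eigenspaces of $D$, with decreasing eigenvalues
\[
\theta_j=q[k-j][m]-[j][k-j+1].
\]
The isomorphism type of $V_j$ does not depend on $k$. The characteristic vectors of the pencils $P(T)=\{x: x\supseteq T\}$ with $\dim T=j$ form a basis of $V_0+\dots+V_j$. The \emph{degree} of a vector is the least $j$ for which it lies in this sum, and the degree of a set is that of its characteristic vector.

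For a nonempty set $Y$ of vertices, let $\val(Y)$ be the average valency of the subgraph induced on $Y$. Decomposing into eigenvectors, and noting that $\theta_0-\theta_1=[n]$, we have
\begin{align}
\langle f,Df\rangle&\ge\theta_r\langle f,f\rangle&&\text{if $f$ has degree at most $r$},\label{eq:lower}\\
\val(Y)&\le q[k][m]-(1-\delta)[n]&&\text{if $Y$ has density $\delta$}.\label{eq:upper}
\end{align}
By duality, \eqref{eq:upper} also holds when $k>m$.

For the rest of this section we assume that
\begin{equation}\label{eq:range}
q\ge2\text{ and }n>2k,\qquad\text{or}\qquad q=1\text{ and }n\ge5k^2.
\end{equation}
We fix $r$ with $1\le r<k$ and put $w=k-r$. An $r$-pencil induces the graph $J_q(m+w,w)$, of valency $q[w][m]$, and
\[
\theta_r=q[w][m]-[r][w+1].
\]

\begin{lemma}\label{lem:numbers}\leavevmode
\begin{enumerate}[(a)]
\item $q[w-1]([k]+[m])<\theta_r$ and $q[w][k]<\theta_r$.
\item $[k][k-1]<[n-2]$.
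\item If $r\ge3$, then $q[w-1]([k]+[m])+2(q+1)[w]^2<\theta_r$.
\item If $r\ge3$, then $4[w][w+1]\le[m+w]$ and $8[r][w+1]<3[m+w]$.
\item If $r\ge3$, then $q[r][w]+[2][r-1]<q[m+w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Delta=\theta_r-q[w-1]([k]+[m])=q^w[m]-q[w-1][k]-[r][w+1].
\]
If $q=1$, then $m\ge5k^2-k$, and so $\Delta-4w^2=m-w(5k-3r-1)>0$. The remaining inequalities follow at once from $m\ge5k^2-k$ and $r,w\le k-1$.

Let $q\ge2$, so that $m\ge k+1$. We have $[r][w]\le q^w[r]\le[k]$, hence $[r][w+1]\le2[k]$, and also $q[w-1]\le q^w-2$. Therefore
\[
\Delta\ge q^w([m]-[k])\ge q^{2w+r},\qquad \theta_r-q[w][k]\ge q^{k+1}-2[k]>0.
\]
This gives (a). It also gives (c), because $2(q+1)[w]^2<6q^{2w}$. For (b), note that $[n-2]\ge[2k-1]>q^k[k-1]$. For (d), combine $[m+w]>q^m[w]$ with $q^m\ge8q^{w+1}$, and $[m+w]>q^{2w+1}[r]$ with $3q^{2w+1}\ge8[w+1]$. In (e), the left side is at most $(q+2)[k]$ and the right side exceeds $q^3[k]$.
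\end{proof}

\subsection{Sets that omit a distance}

A set \emph{omits} the distance $i$ if no two of its members are at distance $i$. Distance from a fixed vertex changes by at most $1$ along an edge. Hence a connected set that omits $i$ has all its distances less than $i$.

We will estimate valencies by layers. Given a set $C$ and a vertex $y\in C$, let $C_i$ consist of the members of $C$ at distance $i$ from $y$. Give $x\in C_i$ a \emph{charge} of $1$ for each neighbour in $C_i$, and of $2$ for each neighbour in $C_{i-1}$. The average charge over $C$ is $\val(C)$. The charge of $x\in C_i$ is at most
\begin{equation}\label{eq:charge}
q[i]([k]+[m]-[i])+[i]^2\le q[i]([k]+[m]).
\end{equation}

\begin{lemma}\label{lem:near}
A nonempty set of degree at most $r$ omits none of the distances $1,\dots,w$.
\end{lemma}

\begin{proof}
Otherwise each connected component $C$ has all its distances at most $w-1$. Then $\val(C)<\theta_r$ by \eqref{eq:charge} and Lemma \ref{lem:numbers}(a), contrary to \eqref{eq:lower}.
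\end{proof}

\begin{lemma}\label{lem:block}
Let $z$ be a $k$-space, and let $Y$ be a nonempty set of $k$-spaces, none of which is at distance $w+1$ from $z$.
\begin{enumerate}[(a)]
\item Suppose $Y\subseteq P(T)$, where $\dim T=r$ and $\dim(z\cap T)=r-1$. Then $Y$ has density at most $[w][w+1]/[m+w]$ in $P(T)$, and $\val(Y)\le q[w-1][m]+q[w]^2$.
\item Suppose the members of $Y$ lie in a space $Z$, where $\dim Z=k+w$ and $\dim(z\cap Z)=k-1$. Then $\val(Y)\le q[w-1][k]+q[w]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each $x\in Y$ has $\dim(x\cap z)\ge r$. So the $w$-space $x/T$ contains one of the $[w+1]$ points of $(z+T)/T$. Each point of $V/T$ lies in a proportion $[w]/[m+w]$ of the $w$-spaces, which gives the bound on the density. Applying \eqref{eq:upper} in the pencil, we obtain
\[
\val(Y)\le q[w][m]-[m+w]+[w][w+1]=q[w-1][m]+q[w]^2.
\]
This argument does not use \eqref{eq:range}, and its dual, with $k$ and $m$ interchanged, is (b).
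\end{proof}

\begin{lemma}\label{lem:component}
Let $r\ge3$. If $C$ is a connected set that omits $w+1$ and lies in no $r$-pencil, then $\val(C)<\theta_r$.
\end{lemma}

\begin{proof}
If all members of $C$ lie in one $(k+w)$-space, then $\val(C)\le q[w][k]<\theta_r$. Suppose they do not. Fix $y\in C$, so that $C=C_0\cup\dots\cup C_w$. By \eqref{eq:charge} and Lemma \ref{lem:numbers}(a), the vertices outside $C_w$ have charge less than $\theta_r$. It remains to bound the average charge on $C_w$.

Partition $C_w$ in two ways: according to the $r$-space $x\cap y$, and according to the $(k+w)$-space $x+y$. Adjacent vertices $x,x'\in C_w$ lie in the same class of at least one partition. Indeed, let $H=x\cap x'$. If $H\supseteq x'\cap y$, then $x\cap y=x'\cap y$. If not, then $x'=H+(x'\cap y)\subseteq x+y$, and so $x'+y=x+y$.

Consider the class with $x\cap y=T$. Since $C$ is connected and not contained in $P(T)$, some $z\in C\setminus P(T)$ has a neighbour in $P(T)$. Then $\dim(z\cap T)=r-1$, and Lemma \ref{lem:block}(a) applies to the class. In the same way, Lemma \ref{lem:block}(b) applies to every class of the second partition. Finally, each vertex of $C_w$ has at most $[w]^2$ neighbours in $C_{w-1}$. So the average charge on $C_w$ is at most
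\[
\left(q[w-1][m]+q[w]^2\right)+\left(q[w-1][k]+q[w]^2\right)+2[w]^2.
\]
This is less than $\theta_r$ by Lemma \ref{lem:numbers}(c).
\end{proof}

Sets of degree $r$ that omit \emph{every} distance greater than $w$ attain the width bound of Brouwer, Godsil, Koolen and Martin \cite{BGKM}. They are classified there for $q=1$, and by Tanaka \cite{Tanaka} for $q\ge2$. In the next result only one distance is omitted.

\begin{theorem}[Pencil Lemma]\label{thm:pencil}
Assume \eqref{eq:range} and let $3\le r<k$. A set $A$ of $k$-spaces that has degree at most $r$ and omits the distance $k-r+1$ is a disjoint union of $r$-pencils.
\end{theorem}

\begin{proof}
Call an $r$-space $T$ \emph{heavy} if $A$ contains more than $5/8$ of $P(T)$. If $T$ is heavy, then no $z\in A$ has $\dim(z\cap T)=r-1$, by Lemmas \ref{lem:block}(a) and \ref{lem:numbers}(d). Hence $A\cap P(T)$ is a union of connected components of $A$.

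Let $T$ and $T'$ be distinct heavy spaces, and put $s=r-\dim(T\cap T')$. We claim that $s\ge w+2$. Suppose instead that $s\le w+1$. Call $x\in P(T)$ \emph{general} if $x\cap(T+T')=T$, and define the general members of $P(T')$ similarly. In each pencil, the proportion of members that are not general is at most $[s][w]/[m+w]\le1/4$. So $A$ contains more than half of the general members of each.

Choose $w$-spaces $R$ and $R'$ with $\dim(R\cap R')=s-1$ and $(R+R')\cap(T+T')=0$. This is possible because $k+w+1\le n$. Then $T+R$ and $T'+R'$ are general and meet in dimension $r-1$, so they are at distance $w+1$. The stabiliser of $T$ and $T'$ is transitive on the general members of each pencil. Thus, in a uniformly random pair of general members at distance $w+1$, each entry lies in $A$ with probability greater than $1/2$. Some such pair therefore lies in $A$. This contradiction proves the claim.

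For $x\in P(T)$ and $x'\in P(T')$ we now have
\[
\dim(x\cap x')\le\dim(T\cap T')+2w\le k-2.
\]
So the pencils of the heavy spaces are disjoint, with no edges between them. Let $U$ be their union, and put
\[
f=\chi_A-\chi_U=\chi_{A\setminus U}-\chi_{U\setminus A}.
\]
This vector has degree at most $r$.

By \eqref{eq:upper} and Lemma \ref{lem:numbers}(d), a nonempty subset of an $r$-pencil with density at most $5/8$ has average valency at most $q[w][m]-\frac38[m+w]<\theta_r$. This applies to $P(T)\setminus A$ for each heavy $T$. It also applies to each component of $A\setminus U$ that lies in an $r$-pencil, and Lemma \ref{lem:component} deals with the other components of $A\setminus U$. Edges between $A\setminus U$ and $U\setminus A$ contribute negatively to $\langle f,Df\rangle$. Hence $\langle f,Df\rangle<\theta_r\langle f,f\rangle$ unless $f=0$. By \eqref{eq:lower}, we conclude that $A=U$.
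\end{proof}

\section{Linear and symmetric groups in their actions on $k$-spaces}

We now determine the witnesses. As well as the Pencil Lemma, we need the Erd\H{o}s--Ko--Rado theorem for $t\in\{1,2\}$. In the range \eqref{eq:range}, it says that a set of $k$-spaces, any two of which meet in dimension at least $t$, has at most $\gauss{n-t}{k-t}$ members, with equality only for $t$-pencils. This is due to Wilson \cite{Wilson} for $q=1$, and to Frankl and Wilson \cite{FW} for $q\ge2$ (see also \cite{Tanaka} for the case of equality).

\subsection{Separating}

\begin{theorem}\label{thm:linear}
Let $G$ be one of the following:
\begin{enumerate}[(i)]
\item a group with $\PSL(n,q)\le G\le\PGammaL(n,q)$, acting on $k$-spaces, where $n>2k$;
\item $A_n$ or $S_n$, acting on $k$-sets, where $n\ge5k^2$ (and we put $q=1$).
\end{enumerate}
Then every witness for $G$ consists of a $t$-pencil and a Steiner system $S_q(t,k,n)$, for some $t$ with $1\le t<k$.
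\end{theorem}

\begin{proof}
All these groups have the distance relations as their orbitals, so we may take $G=\PGL(n,q)$. We use induction on $k$. For $k=1$ the group is $2$-transitive and there are no witnesses.

Let $(A,B)$ be a witness. By Lemma \ref{lem:delsarte}, we may assume that $A$ has degree $r<k$. As $\chi_A$ is not constant, $r\ge1$, and so $\chi_B$ has zero projection on $V_r$. By Lemma \ref{lem:near}, the set $A$ realises all the distances $1,\dots,w$, where $w=k-r$. Hence $B$ omits them, and every $r$-space lies in at most one member of $B$.

Let $S$ be the set of $r$-spaces that lie in members of $B$. The vector $\chi_S$ is the image of $\chi_B$ under the inclusion matrix, which is a homomorphism of $G$-modules. So $S$ has degree at most $r-1$ in $J_q(n,r)$.

\medskip\noindent\emph{Case 1: $r\ge3$.}
Applying \eqref{eq:lower} in $J_q(n,r)$ gives $\val(S)\ge q[m+w]-[2][r-1]$. If no two members of $B$ met in dimension $r-1$, then adjacent elements of $S$ would lie in a common member of $B$. We would then have $\val(S)=q[r][w]$, contrary to Lemma \ref{lem:numbers}(e). So $B$ realises the distance $w+1$, and $A$ omits it.

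By Theorem \ref{thm:pencil}, the set $A$ is the disjoint union of the pencils $P(T)$, for $T$ in some set $A_0$ of $r$-spaces. For all $g\in G$ we have
\[
|A_0\cap S^g|=|A\cap B^g|=1.
\]
Now $S$ contains all the $r$-subspaces of some $k$-space. So it has more than one element, it is not a $t$-pencil for any $t\ge1$, and it is not a Steiner system $S_q(t,r,n)$ for any $t<r$. By induction, the tight pair $(A_0,S)$ is not a witness. Thus $|A_0|=1$ and $S$ consists of all $r$-spaces. That is, $A$ is an $r$-pencil and $B$ is an $S_q(r,k,n)$.

\medskip\noindent\emph{Case 2: $r\le2$.}
We first show that $B$ has pairs meeting in each dimension less than $r$. This is clear if $r=1$. Let $r=2$, so that $k\ge3$ and $S$ is a set of lines. Write $d(P)$ for the number of lines of $S$ on the point $P$. Since $S$ has degree at most $1$, the vector $(D-\theta_1)\chi_S$ on $J_q(n,2)$ is a constant $c\ge0$. Here $\theta_1=q[n-2]-[2]$, so for every line $\ell$,
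\begin{equation}\label{eq:lines}
\sum_{P\in\ell}d(P)=c+q[n-2]\chi_S(\ell).
\end{equation}

Let $P_0$ maximise $d$. If all lines on $P_0$ are in $S$, then $d(P_0)=[n-1]$. Otherwise \eqref{eq:lines} gives $c\ge d(P_0)$, and then a line of $S$ yields $(q+1)d(P_0)\ge d(P_0)+q[n-2]$. In both cases $d(P_0)\ge[n-2]>[k][k-1]$. Hence $P_0$ lies in more than $[k]$ members of $B$, and any two of these meet exactly in $P_0$.

Suppose that no two members of $B$ meet trivially. A member missing $P_0$ would meet the members on $P_0$ in distinct points, and it has only $[k]$ points. So all members contain $P_0$, and $d(P)\le[k-1]$ for $P\ne P_0$. A line of $S$ missing $P_0$ now violates \eqref{eq:lines}, because $(q+1)[k-1]<[n-2]$. So some two members of $B$ meet trivially, as required.

It follows that any two members of $A$ meet in dimension at least $r$. Hence
\[
\gauss{n}{k}=|A||B|\le\gauss{n-r}{k-r}\cdot\gauss{n}{r}\Big/\gauss{k}{r}=\gauss{n}{k}.
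\]
Equality holds in the bounds for both $|A|$ and $|B|$, so $A$ is an $r$-pencil and $B$ is an $S_q(r,k,n)$.
\end{proof}

When $n=2k$, the space has a spread, that is, an $S_q(1,k,n)$. Therefore:

\begin{corollary}\label{cor:sep}
Let $q$ be a prime power and $2\le k\le n/2$. A group $G$ with $\PSL(n,q)\le G\le\PGammaL(n,q)$ is non-separating on $k$-spaces if and only if an $S_q(t,k,n)$ exists for some $t$ with $1\le t<k$.
\end{corollary}

The members of an $S_q(t,k,n)$ on a $(t-1)$-space form a spread of the quotient, and so $k-t+1$ divides $n-k$. Thus \emph{$G$ is separating for every $q$ whenever $n-k$ has no prime factor at most $k$}. For $k=3$, the group is non-separating precisely when $3$ divides $n$ or an $S_q(2,3,n)$ exists. For instance, $\PSL(13,2)$ is non-separating on $3$-spaces by \cite{BEOVW}.

Keevash, Sah and Sawhney \cite{KSS} proved that, for $n$ large in terms of $k$ and $q$, an $S_q(t,k,n)$ exists if and only if $\gauss{k-i}{t-i}$ divides $\gauss{n-i}{t-i}$ for $0\le i<t$. For such $n$, Corollary \ref{cor:sep} decides separation by arithmetic alone.

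\subsection{Synchronising}

\begin{corollary}\label{cor:sync}
A group $G$ as in Theorem \ref{thm:linear} is non-synchronising if and only if, for some $t$ with $1\le t<k$, the set of all $k$-spaces can be partitioned into Steiner systems $S_q(t,k,n)$.
\end{corollary}

\begin{proof}
Every part of such a partition forms a witness with any $t$-pencil. Conversely, suppose that all parts of a partition form witnesses with $A$. The parts have equal size. By Theorem \ref{thm:linear} there is a $t$ such that either all parts are systems $S_q(t,k,n)$, or all parts are $t$-pencils. The $t$-pencils are linearly independent, and the all-ones vector is their linear combination with every coefficient equal to $1/\gauss{k}{t}$. This rules out the second possibility.
\end{proof}

\section{Classical groups acting on totally singular $k$-spaces}\label{sec:polar}

Now let $V=\F_q^n$ carry a non-degenerate alternating, Hermitian or quadratic form, with associated sesquilinear form $\beta$. In the Hermitian case $q$ is a square. We assume that $\beta$ is non-degenerate, since in even characteristic the action on a parabolic quadric is equivalent to a symplectic action. Let $X_j$ be the set of totally singular $j$-spaces. By a \emph{classical group} we mean a group lying between the simple group of the polar space and its full collineation group.

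A \emph{Steiner system of strength $t$} in $X_k$ is a subset such that each member of $X_t$ lies in exactly one of its elements.

\begin{theorem}\label{thm:polar}
For every $k\ge1$ and every prime $p$, there is an $n_0$ with the following property. Let $n\ge n_0$, let $q$ be any power of $p$, and let $G$ be a classical group on $\F_q^n$ acting on $X_k$. Then one of the two sets in every witness is a Steiner system of strength $t$, for some $t$ with $1\le t<k$. Consequently, $G$ is non-separating if and only if such a Steiner system exists.
\end{theorem}

For $k=1$ this says that $G$ is separating, which follows from work of Blokhuis and Moorhouse \cite{BM,Moorhouse}. For $k=2$ it says that $G$ is non-separating exactly when the points can be partitioned into lines. For example, if $d$ is odd and large in terms of $p$, then $\POmega^+(2d,q)$ is separating on totally singular lines, since the number of points is congruent to $2$ modulo $q+1$.

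\subsection{Background on polar spaces}

Fix $k$ and $p$, and put $N=q^n$. We write $o(1)$ for a quantity that tends to $0$ as $n\to\infty$, uniformly over the powers $q$ of $p$ and the types of form. In particular, $q^c=N^{o(1)}$ for each constant $c$. For $i\le j\le k$, the number of members of $X_j$ containing a given member of $X_i$ lies between $N^{j-i-o(1)}$ and $N^{j-i}$. The \emph{residue} of $K\in X_i$ is the polar space on $K^\perp/K$, and passing to it changes $N$ by a factor $N^{o(1)}$.

By Witt's theorem, the orbitals of the isometry group on $X_j$ are the sets $R(i,\rho)$, where $0\le i\le j$ and $0\le\rho\le j-i$. Here $R(i,\rho)$ consists of the pairs $(x,y)$ such that $\dim(x\cap y)=i$ and $\beta$ has rank $\rho$ on $x\times y$. These orbitals are self-paired. For large $n$ they are the orbitals of every classical group, because the stabiliser of a pair contains the isometry group of a large non-degenerate subspace. So we may take $G$ to be the isometry group.

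The first lemma is a form of the $p$-rank argument of \cite{BM}; a version for subspaces is used by D'haeseleer, Ihringer and Schmidt \cite{DIS}.

\begin{lemma}\label{lem:prank}
There is an $M=N^{o(1)}$ such that every subset of $X_k$ with more than $M$ members contains two distinct orthogonal members.
\end{lemma}

\begin{proof}
Choose a basis $x_1,\dots,x_k$ for each $x\in X_k$. The matrix
\[
F(x,y)=\prod_{a,b}\left(1-\beta(x_a,y_b)^{q-1}\right)
\]
has entry $1$ if $x\perp y$ and $0$ otherwise. On a set with no two distinct members orthogonal, it is the identity matrix.

For fixed $a$ and $b$, the matrix $(\beta(x_a,y_b))$ has rank at most $n$. Taking $p$-th powers of the entries preserves rank, and rank is submultiplicative under entrywise products. Write $q=p^h$, so that $q-1=(p-1)(1+p+\dots+p^{h-1})$. Then $F$ has rank at most $M=(1+n^{(p-1)h})^{k^2}$, which is $N^{o(1)}$.
\end{proof}

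The second lemma is a mixing estimate of a standard kind.

\begin{lemma}\label{lem:mixing}
Let $1\le j\le k$ and $0\le\rho\le j$.
\begin{enumerate}[(a)]
\item If $f\in\R^{X_j}$ has sum zero, then the mean of $f(x)f(y)$ over $R(0,\rho)$ is, in absolute value, at most $N^{-1/2+o(1)}$ times the mean of $f^2$.
\item A subset of $X_j$ that does not meet $R(0,\rho)$ has density at most $N^{-1/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f$ and the orbital to the set $\Xi\subseteq V^j$ of ordered bases of members of $X_j$. Note that $|\Xi|=N^{j-o(1)}$. Let $\psi$ be a nontrivial additive character of $\F_q$. For $u,v\in\Xi$, the indicator that the matrix $(\beta(u_a,v_b))$ has rank $\rho$ has a Fourier expansion
\[
\sum_{C\in\F_q^{j\times j}}\gamma_C\,\psi\Big(\sum_{a,b}C_{ab}\beta(u_a,v_b)\Big),\qquad|\gamma_C|\le1,\quad\gamma_0\ge q^{-j^2}.
\]
For $C\ne0$, regard the value of $\psi$ as a matrix indexed by $V^j\times V^j$. Its rows are characters of $V^j$, each repeated at most $N^{j-1}$ times. Its operator norm is therefore at most $N^{j-1/2}$, and the same holds for its restriction to $\Xi\times\Xi$. The pairs $(u,v)$ whose spans meet nontrivially occupy at most $N^{j-1+o(1)}$ entries in each row and column.

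So the matrix of the lifted orbital differs from the constant matrix $\gamma_0$ by a matrix of norm at most $N^{j-1/2+o(1)}$. In particular its row sum is $N^{j-o(1)}$, and (a) follows. For (b), apply (a) to $\chi_Y-\delta$, where $Y$ is the subset and $\delta$ is its density. The mean over the orbital is then $-\delta^2$.
\end{proof}

\subsection{Separating}

The first step below follows the sunflower method of \cite{DEF}, which is also the basis of \cite{CS}.

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $(A,B)$ be a witness, and let $n$ be large. For a totally singular subspace $K$, write $\deg K$ for the number of members of $A$ containing $K$.

\medskip\noindent\emph{Step 1: the levels of $A$ and $B$.}
A \emph{sunflower} with \emph{kernel} $K$ is a set of $k$-spaces containing $K$, any two of which meet exactly in $K$. Let $L_A$ be the set of $l\in\{0,\dots,k-1\}$ such that $A$ contains a sunflower with more than $M$ members and an $l$-dimensional kernel. Define $L_B$ similarly. If $l\in L_A$, then $A$ meets $R(l,0)$ by Lemma \ref{lem:prank}. Hence $L_A$ and $L_B$ are disjoint.

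For each $K\in X_l$ with $l<k$, we choose a set $\Sigma(K)$ of members of $X_{l+1}$ on $K$, such that every member of $A$ on $K$ contains an element of $\Sigma(K)$. If $l\in L_A$, take all members of $X_{l+1}$ on $K$, so that $|\Sigma(K)|\le N$. If $l\notin L_A$, take those that lie in a member of a fixed maximal sunflower of $A$ with kernel $K$, so that $|\Sigma(K)|\le M[k]=N^{o(1)}$.

Iterating from $K=0$ gives $|A|\le N^{|L_A|+o(1)}$, and likewise for $B$. Since $|A||B|=N^{k-o(1)}$, the sets $L_A$ and $L_B$ partition $\{0,\dots,k-1\}$, and
\begin{equation}\label{eq:size}
|A|=N^{|L_A|+o(1)}.
\end{equation}
We may assume that $k-1\in L_A$. Let $r$ be least such that $\{r,\dots,k-1\}\subseteq L_A$, and put $w=k-r$.

\medskip\noindent\emph{Step 2: $L_A=\{r,\dots,k-1\}$.}
Suppose not. Then $r-1\notin L_A$, and $L_A$ has an element less than $r-1$. Call $T\in X_r$ \emph{rich} if $\deg T\ge N^{w-1/4}$. There are at most $|A|N^{1/4-w+o(1)}$ rich spaces.

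If $H\in X_{r-1}$, then every rich space $T$ on $H$ belongs to $\Sigma(H)$. For otherwise, each member of $A$ on $T$ contains one of the $(r+1)$-spaces $T+T'$ with $T'\in\Sigma(H)$, and so $\deg T\le N^{w-1+o(1)}$. Thus $H$ lies in at most $N^{o(1)}$ rich spaces.

We count the members $x\in A$ that contain distinct rich spaces $T$ and $T'$. Write $\dim(T+T')=r+s$, where $1\le s\le w$, and let $H$ be a hyperplane of $T$ containing $T\cap T'$. Given $T'$, there are at most $N^{s-1}$ choices for $T'+H$, then $N^{o(1)}$ choices for $H$ and $T$, and then at most $N^{w-s}$ choices for $x$. The total is at most $|A|N^{-3/4+o(1)}$. So at least half of the members of $A$ contain at most one rich space.

For such a member $x$, form a chain $0=K_0\subset\dots\subset K_r\subset x$ with $K_{l+1}\in\Sigma(K_l)$. At a level $l<r$ that belongs to $L_A$, we are free to take any $(l+1)$-subspace of $x$ on $K_l$. We choose one that is not contained in a rich subspace of $x$. Then $K_r$ is not rich. As $x$ varies, there are at most $N^{|L_A|-w+o(1)}$ possibilities for $K_r$. Hence $|A|/2\le N^{|L_A|-1/4+o(1)}$, contrary to \eqref{eq:size}.

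\medskip\noindent\emph{Step 3: each member of $X_r$ lies in at most one member of $B$.}
By Step 2, no level below $r$ is in $L_A$. Iterating $\Sigma$ from $K=0$, we find $T_0\in X_r$ with
\begin{equation}\label{eq:concentrated}
\deg T_0\ge|A|N^{-o(1)}=N^{w-o(1)}.
\end{equation}
For each $i$ with $r\le i<k$, averaging gives $K\in X_i$ on $T_0$ with $\deg K\ge N^{k-i-o(1)}$. Applying Lemma \ref{lem:mixing}(b) in the residue of $K$, we see that $A$ meets $R(i,\rho)$ for every $\rho$. Therefore distinct members of $B$ meet in dimension less than $r$. Since $|B|>1$, we have $r\ge1$.

\medskip\noindent\emph{Step 4: $B$ is a design.}
For $T\in X_j$, let $b_j(T)$ be the number of members of $B$ on $T$. We show by induction that $b_j$ is constant for $0\le j\le r$. This is trivial for $j=0$.

Let $j\ge1$, let $u$ be $b_j$ minus its mean, and let $\sigma$ be the mean of $u^2$. By the inductive hypothesis, $u$ sums to zero over the members of $X_j$ on any $K\in X_i$ with $i<j$. The orbital $R(i,\rho)$ on $X_j$ is the disjoint union, over $K\in X_i$, of the orbitals $R(0,\rho)$ of the residues. By Lemma \ref{lem:mixing}(a), the mean of $u(T)u(T')$ over any non-diagonal orbital is at most $\sigma N^{-1/2+o(1)}$ in absolute value.

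Let $a$ be the restriction of $\deg$ to $X_j$. The vectors $a$ and $b_j$ are the images of $\chi_A$ and $\chi_B$ under a homomorphism of $G$-modules. By Lemma \ref{lem:delsarte}, the submodules they generate have no nontrivial constituent in common. So $\langle a,u^g\rangle=0$ for all $g\in G$. Squaring and averaging over $G$, we obtain
\[
0\ge\sigma\left(\sum_Ta(T)^2-N^{-1/2+o(1)}\Big(\sum_Ta(T)\Big)^2\right).
\]
Now $\sum_Ta(T)=\gauss{k}{j}|A|$. By \eqref{eq:concentrated}, any $j$-subspace $T$ of $T_0$ has $a(T)\ge|A|N^{-o(1)}$. So the expression in brackets is positive, and $\sigma=0$.

Thus $b_r$ is a positive constant, and by Step 3 this constant is $1$. So $B$ is a Steiner system of strength $r$, where $1\le r<k$. Conversely, such a system forms a witness with the set of members of $X_k$ on a fixed member of $X_r$.
\end{proof}

\section{Concluding remarks on actions on other subspaces}

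In Theorem \ref{thm:polar}, the partner of the Steiner system need not be a pencil. Take a symplectic space of dimension at least $4$ over $\F_{q^2}$, and regard it as a symplectic space over $\F_q$ by means of the trace. Its $\F_{q^2}$-points form a set $B$ of totally isotropic lines that partitions the points and meets only $R(0,0)$ and $R(0,2)$. Choose distinct orthogonal points $P$ and $P'$, and put
\[
A=\{\ell\in X_2: P\subset\ell\subseteq P'^\perp\}\cup\{\ell\in X_2: P'\subset\ell\not\subseteq P^\perp\}.
\]
Then $A$ has the size of a pencil and meets neither $R(0,0)$ nor $R(0,2)$. So $(A,B)$ is a witness by Lemma \ref{lem:delsarte}. For this reason, our proof of Corollary \ref{cor:sync} does not carry over to polar spaces.

Our results for polar spaces also leave out the case where $k$ is comparable with the rank, and the actions on non-degenerate subspaces.

\begin{open}
Which classical groups are separating on maximal totally singular subspaces? Which are separating on an orbit of non-degenerate subspaces?
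\end{open}

For symmetric groups, some condition beyond $n>2k$ is needed in Theorem \ref{thm:linear}. For example, $S_7$ acting on $3$-sets has a witness formed by the Fano plane and a family that is not a pencil (see \cite{Survey}).

\begin{open}
Can $5k^2$ be replaced in Theorem \ref{thm:linear}(ii) by a linear function of $k$?
\end{open}

\end{document}
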